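\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\B}{\mathcal B}
\newcommand{\Rips}{\mathcal V}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\coker}{coker}
\newcommand{\topic}[1]{\medskip\noindent\textit{#1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{utheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Counting Bars:\\ Sharp Bounds for the Vietoris--Rips Barcodes\\ of Finite Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Persistent homology assigns to a finite metric space one barcode in each degree $k$. We determine, for all $n$ and $k$ and over every field, the largest number of intervals in the $k^{\mathrm{th}}$ Vietoris--Rips barcode of a space with $n$ points. It equals the $k^{\mathrm{th}}$ Betti number of the flag complex of the Tur\'an graph with $k+1$ classes. This proves a conjecture of Beers and Botnan, who established the case $k=1$.

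We characterize the spaces attaining the maximum. We also give the sharp bound for every nonnegative weighted sum of the sizes of the barcodes, and show that the largest total number of intervals has order $4^{n/5}$. The proofs compare the barcode of a space with the barcodes of its one-point extensions.

Finally, we disprove a second conjecture of Beers and Botnan, on the filtrations of largest total persistence in degree one, and determine the asymptotic maximum to within four percent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Size of a Barcode}
The Vietoris--Rips filtration of a finite metric space $V$ consists of the flag complexes of the graphs obtained by joining points at distance at most $r$, for $r\geq 0$. Its homology in degree $k$ is summarized by a multiset of intervals, the \emph{barcode} $\B_k(V)$. In applications, the number of intervals is often used as a statistic. For example, in the work of Lesnick, Rabad\'an, and Rosenbloom on genomic data \cite{LRR}, it gives a lower bound on a number of recombination events. It is also the size of the output of a persistence computation.

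This paper answers the following question: How many intervals can $\B_k(V)$ have when $V$ has $n$ points?

\subsection{Prior Work on Extremal Betti Numbers and Barcodes}
For a single complex, the corresponding question is well understood. Let $T_{n,k+1}$ be the Tur\'an graph, that is, the complete multipartite graph on $n$ vertices whose class sizes $n_0,\dots,n_k$ differ by at most one. The $k^{\mathrm{th}}$ reduced Betti number of its flag complex is
\[t_k(n)=(n_0-1)(n_1-1)\cdots(n_k-1).\]
No flag complex on $n$ vertices has a larger one, and the sum of the reduced Betti numbers of such a complex is at most $4^{n/5}$; see Kozlov \cite{Kozlov}, Adamaszek \cite{Adamaszek}, and Beers and Botnan \cite{BB}. For points in a fixed Euclidean space, extremal Betti numbers and persistent Betti numbers are studied in \cite{Goff,EP,EKK}.

A Betti number counts only the intervals containing one given scale. A filtration can pass through $\binom n2$ scales, with classes dying and new ones appearing along the way, so these results do not determine the maximum size of a barcode. Beers and Botnan \cite{BB} proved that $|\B_1(V)|\leq t_1(n)$. For larger $k$ they studied filtrations that stop after as many edges as $T_{n,k+1}$ has, and they conjectured that $|\B_k(V)|\leq t_k(n)$ holds without this restriction. For $k=2$, the conjectured bound is about $n^3/27$, whereas counting triangles gives about $n^3/6$.

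The same paper considers the \emph{total persistence}, or sum of the interval lengths, when the edges of $K_n$ are inserted at times $1,2,\dots,\binom n2$. It finds the largest total persistence in degree one among filtrations passing through $T_{n,2}$, and conjectures that no other filtration does better.

\subsection{Tur\'an Graphs as Upper Bounds on Barcodes}
Our main result proves the first conjecture and identifies the cases of equality (see Theorems~\ref{thm:main} and~\ref{thm:equality}):

\begin{utheorem}
Let $V$ be a metric space with $n$ points, and let $k\geq1$.
\begin{enumerate}
\item[(i)] $\B_k(V)$ has at most $t_k(n)$ intervals, and this bound is attained.
\item[(ii)] For $n\geq 2k+2$, equality holds if and only if $V$ can be divided into $k+1$ classes, with sizes differing by at most one, such that $d(x,x')>\diam\sigma$ whenever $x\neq x'$ lie in the same class and $\sigma\ni x$ consists of one point from each class.
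\end{enumerate}
\end{utheorem}

We obtain (i) from a bound on all degrees at once. Every nonnegative linear combination of the numbers $|\B_k(V)|$ is maximized by a space whose filtration consists of flag complexes of complete multipartite graphs. It follows that all the barcodes of $V$ together have at most $41\cdot4^{n/5}$ intervals, which is sharp up to the constant.

The second conjecture is false for all large $n$ (Theorem~\ref{thm:tp}). Filtrations through $T_{n,2}$ have total persistence less than $0.0429\,n^4$, while the maximum lies between $0.0436\,n^4$ and $0.0454\,n^4$.

\subsection{Mathematical Contributions}
Our starting point is the way intervals are counted in \cite{LRR}. There, one shows that adding a single point to a subset of the line creates at most one interval in degree one, and that barcodes add under wedge sums. Together, these facts bound the size of a barcode by a sum of contributions of individual points. The paper also records an example, due to Zaremsky, in which one point contributes more: duplicating the center of a star with three leaves creates two intervals.

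We carry out this count over an arbitrary base space. A new point contributes at most the number of intervals in the barcode of its link (Proposition~\ref{prop:onepoint}). If the point duplicates an existing one, as in Zaremsky's example, a wedge summand splits off and the bound is exact. Given two points that are never adjacent, we may therefore replace one by a duplicate of the other, in at least one of the two directions, without shrinking the barcode.

This replacement is Zykov's symmetrization \cite{Zykov}, which Kozlov \cite{Kozlov} applied to the Betti numbers of a single flag complex. For a single complex, the inequality for adding a point and the wedge splitting are also standard \cite{Goff,Adamaszek,Splittings}. Two further ingredients are needed for barcodes. The first is that the number of intervals, like the dimension of a vector space, is subadditive in exact sequences. The second addresses the fact that in a Vietoris--Rips filtration all pairs eventually become adjacent, leaving nothing to symmetrize. We show that the longest edges can be discarded at no cost, except in one degree where the barcode is bounded directly. We then alternate between discarding edges and symmetrizing.

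\topic{Outline} Section~\ref{sec:partitions} contains the combinatorial definitions, and Section~\ref{sec:prelim} the facts we need about persistence. Section~\ref{sec:extensions} studies one-point extensions and symmetrization. Section~\ref{sec:main} proves the main results, and Section~\ref{sec:tp} treats total persistence. Section~\ref{sec:discussion} describes what remains open. An appendix applies the symmetrization inequality to the graded Betti numbers of edge ideals.

\section{Partitions and Dissimilarities}\label{sec:partitions}
Throughout, $V$ is a set with $n\geq1$ elements, and the blocks of a partition are nonempty.

\subsection{Partitions and Hierarchies}
For a partition $\pi$ of $V$, let
\[b(\pi):=\prod_{P\in\pi}(|P|-1).\]
We call $\pi$ \emph{balanced} if its block sizes differ by at most one. Moving a point from a block to another that is smaller by at least two does not decrease $b(\pi)$, and increases it if $b(\pi)>0$. Hence $t_k(n)$ is the maximum of $b(\pi)$ over partitions with $k+1$ blocks. If $n\geq2k+2$, then $t_k(n)>0$ and only balanced partitions attain it. We set $t_k(n)=0$ for $n\leq k$.

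\begin{definition}[Hierarchy]
A \emph{hierarchy} is a sequence of partitions $\pi_1,\dots,\pi_m$ of $V$ such that $\pi_j$ has $j$ blocks and $\pi_{j-1}$ is obtained by merging two blocks of $\pi_j$. It is \emph{complete} if $m=n$.
\end{definition}

\subsection{Twin Partitions and Repelling Partitions}
Our constructions require infinite distances, so we work in a class larger than that of metrics.

\begin{definition}[Dissimilarity]
A \emph{dissimilarity} on $V$ is a symmetric function $d$ from pairs of distinct points to $(0,\infty]$. The diameter of a subset is the largest value of $d$ on it, or $0$ if the subset has at most one point.
\end{definition}

\begin{definition}[Twins]
Distinct points $x,x'$ are \emph{twins} if $d(x,x')=\infty$ and $d(x,y)=d(x',y)$ for every other point $y$. A \emph{twin partition} is a partition in which any two points of the same block are twins.
\end{definition}

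The partition into singletons is always a twin partition. For distinct blocks $A,B$ of a twin partition, $d$ is constant on $A\times B$, and we write $d(A,B)$ for its value.

\begin{definition}[Repelling Partition]
A \emph{transversal} of a partition $\rho$ is a set with exactly one point in each block. We call $\rho$ \emph{repelling} for $d$ if
\begin{equation}\label{eq:repel}
\diam\sigma<d(x,x')
\end{equation}
for every transversal $\sigma$, every $x\in\sigma$, and every $x'\neq x$ in the block of $x$.
\end{definition}

\begin{lemma}\label{lem:repel}
Let $\rho$ be a repelling partition for $d$.
\begin{enumerate}
\item[(i)] The partition induced by $\rho$ on any nonempty subset of $V$ is repelling.
\item[(ii)] If some block has at least two points, then every transversal has finite diameter, and every pair at which $d$ is largest lies in a single block.
\item[(iii)] No other repelling partition has the same number of blocks as $\rho$.
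\end{enumerate}
\end{lemma}

\begin{proof}
A transversal of an induced partition extends to a transversal of $\rho$, which gives (i).

For (ii), apply \eqref{eq:repel} in a block with at least two points. This shows that $\diam\sigma<\max d$ for every transversal $\sigma$. Any two points in different blocks lie in a common transversal, so both claims follow.

We prove (iii) by induction on $n$. It is clear when all blocks are singletons. Otherwise, let $\rho'$ be repelling with the same number of blocks, and let $d(x,x')$ be largest. By (ii), $x$ and $x'$ share a block in both partitions. After deleting $x'$, the partitions still have equally many blocks, so they agree by (i) and induction. Hence $\rho=\rho'$.
\end{proof}

\section{Topological Preliminaries}\label{sec:prelim}
Fix a field $K$. All homology is reduced and has coefficients in $K$. Every complex contains the empty simplex, and $\tilde H_{-1}(\{\emptyset\})=K$.

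\topic{Vietoris--Rips Filtrations} For a dissimilarity $d$ and $r\in[0,\infty)$, let $\Rips(d)_r$ be the complex of subsets of $V$ with diameter at most $r$. We write $\B_k(d)$ for the barcode of $\tilde H_k(\Rips(d))$, and
\[N_k(d):=|\B_k(d)|.\]
Intervals are nonempty, may be infinite, and are counted with multiplicity.

\topic{Counting Intervals} In each of our arguments there are scales $0=r_0<\dots<r_s<r_{s+1}=\infty$ such that all filtrations involved are constant on each $[r_i,r_{i+1})$. Each resulting persistence module $M$ can then be regarded as a finitely generated graded $K[x]$-module, whose part of degree $i$ is $M_{r_{\min(i,s)}}$. This module is a direct sum of nonzero cyclic graded modules, one for each interval of the barcode \cite{ZC}. Thus the number $\nu(M)$ of intervals is the least number of generators of $M$, and
\begin{equation}\label{eq:births}
\nu(M)=\dim M/xM=\sum_{i=0}^s\dim\coker(M_{r_{i-1}}\to M_{r_i}),
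\end{equation}
where $M_{r_{-1}}:=0$. Clearly $\nu$ is additive on direct sums.

\begin{lemma}\label{lem:subadd}
If $M'\to M\to M''$ is an exact sequence of such modules, then $\nu(M)\leq\nu(M')+\nu(M'')$.
\end{lemma}

\begin{proof}
The image of $M'$ is generated by $\nu(M')$ elements. The quotient of $M$ by this image embeds in $M''$. Since $K[x]$ is a principal ideal domain, that quotient is generated by at most $\nu(M'')$ elements.
\end{proof}

\topic{Joins} For a partition $\pi$ with $m$ blocks, let $J(\pi)$ be the complex of sets having at most one point in each block. This is the flag complex of a complete multipartite graph, and it is the join of the blocks, viewed as discrete spaces. By the K\"unneth formula for joins, its reduced homology vanishes outside degree $m-1$, where it has dimension $b(\pi)$.

\begin{example}[The Metric of a Hierarchy]\label{ex:hierarchy}
Let $\pi_1,\dots,\pi_n$ be a complete hierarchy, and let $0<\epsilon\leq1/n$. Put $d(x,y)=1+j\epsilon$, where $j$ is the least index such that $\pi_j$ separates $x$ from $y$. This is a metric, because its values lie in $[1,2]$. Its filtration consists of the complexes $J(\pi_1),\dots,J(\pi_n)$, so
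\[N_k(d)=b(\pi_{k+1})\qquad(0\leq k<n).\]
For small $\epsilon$, the space is a perturbed regular simplex and embeds isometrically in $\mathbb R^{n-1}$.
\end{example}

\section{Barcodes of One-Point Extensions}\label{sec:extensions}

\subsection{The Contribution of a Single Point}
For $v\in V$, let $d-v$ denote the restriction of $d$ to $V\setminus\{v\}$. The \emph{link} of $v$ is the filtration
\[L(v)_r:=\{\sigma\subseteq V\setminus\{v\}\mid\sigma\cup\{v\}\in\Rips(d)_r\}.\]
We put $\lambda_k(v):=\nu(\tilde H_{k-1}(L(v)))$.

\begin{proposition}\label{prop:onepoint}
For every $k\geq0$,
\[N_k(d)\leq N_k(d-v)+\lambda_k(v).\]
Equality holds if $v$ has a twin.
\end{proposition}

\begin{proof}
The relative chain complex of the pair $(\Rips(d)_r,\Rips(d-v)_r)$ is the augmented chain complex of $L(v)_r$, shifted up by one degree. This identification is natural in $r$, so we have a long exact sequence of persistence modules
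\[\cdots\to\tilde H_k(\Rips(d-v))\to\tilde H_k(\Rips(d))\to\tilde H_{k-1}(L(v))\to\tilde H_{k-1}(\Rips(d-v))\to\cdots.\]
The inequality follows from Lemma~\ref{lem:subadd}.

If $v'$ is a twin of $v$, then sending $v$ to $v'$ and fixing the other points defines a simplicial retraction $\Rips(d)_r\to\Rips(d-v)_r$, compatibly for all $r$. Hence the inclusion is split injective on persistent homology in every degree, and
\[\tilde H_k(\Rips(d))\cong\tilde H_k(\Rips(d-v))\oplus\tilde H_{k-1}(L(v)).\qedhere\]
\end{proof}

\subsection{Symmetrization}\label{sec:symm}
Let $\pi$ be a twin partition for $d$, and let $A,B$ be distinct blocks with $d(A,B)=\infty$. Put $U=V\setminus(A\cup B)$, and choose $v_A\in A$ and $v_B\in B$.

\begin{definition}[Symmetrization]
The dissimilarity $d^A$ agrees with $d$ on $U$, is infinite on all pairs in $A\cup B$, and satisfies $d^A(x,u)=d(v_A,u)$ for $x\in A\cup B$ and $u\in U$. We define $d^B$ in the same way, using $v_B$.
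\end{definition}

Merging $A$ and $B$ in $\pi$ gives a twin partition for both $d^A$ and $d^B$.

\begin{proposition}\label{prop:symm}
For every $k\geq0$,
\[N_k(d)\leq\frac{|A|\,N_k(d^A)+|B|\,N_k(d^B)}{|A|+|B|}.\]
\end{proposition}

\begin{proof}
Adjoin to $U$ a total of $i$ copies of $v_A$ and $j$ copies of $v_B$, all at infinite distance from one another. Let $g(i,j)$ be the number of intervals in the $k^{\mathrm{th}}$ barcode of the result. The link of a copy of $v_A$ has all its vertices in $U$, so it equals $L(v_A)$ regardless of $i$ and $j$. The same holds for $v_B$. Write $\lambda_A=\lambda_k(v_A)$ and $\lambda_B=\lambda_k(v_B)$.

For $i,j\geq1$, repeated use of Proposition~\ref{prop:onepoint} gives
\begin{equation}\label{eq:linear}
g(i,j)\leq g(i,0)+j\lambda_B,\qquad g(i+j,0)=g(i,0)+j\lambda_A.
\end{equation}
Combining these, and then exchanging the roles of $A$ and $B$, we obtain
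\begin{equation}\label{eq:two}
\begin{split}
g(i,j)&\leq g(i+j,0)+j(\lambda_B-\lambda_A),\\
g(i,j)&\leq g(0,i+j)+i(\lambda_A-\lambda_B).
\end{split}
\end{equation}
Multiplying the first inequality by $i$ and the second by $j$, and adding, yields
\begin{equation}\label{eq:convex}
(i+j)\,g(i,j)\leq i\,g(i+j,0)+j\,g(0,i+j).
\end{equation}
Now take $i=|A|$ and $j=|B|$.
\end{proof}

\subsection{Discarding the Longest Edges}
To apply Proposition~\ref{prop:symm}, we need two blocks at infinite distance. The following operation provides them.

\begin{definition}[Pruning]
Let $\pi$ be a twin partition for $d$ with at least two blocks, and let $D$ be the largest distance between distinct blocks. The \emph{pruning} $\hat d$ is obtained from $d$ by replacing every value equal to $D$ with $\infty$.
\end{definition}

Note that $\pi$ is also a twin partition for $\hat d$.

\begin{lemma}\label{lem:prune}
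Let $\pi$ be a twin partition for $d$ with $m$ blocks.
\begin{enumerate}
\item[(i)] $N_k(d)=0$ for $k\geq m$, and $N_{m-1}(d)\leq b(\pi)$.
\item[(ii)] $N_k(d)=N_k(\hat d)$ for $0\leq k\leq m-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\Rips(d)_r$ is a subcomplex of $J(\pi)$, which has dimension $m-1$. So its homology vanishes above degree $m-1$. In degree $m-1$, the homology groups form an increasing family of subspaces of $\tilde H_{m-1}(J(\pi))$. Part (i) now follows from \eqref{eq:births}.

For (ii), we may assume $D<\infty$. The filtrations of $d$ and $\hat d$ agree at scales below $D$. No simplex enters $\Rips(\hat d)$ at a scale $r\geq D$. At such scales $\Rips(d)_r=J(\pi)$, which has no homology in degree $k$. Thus the sums \eqref{eq:births} for the two filtrations have the same nonzero terms.
\end{proof}

\section{The Maximum Number of Intervals}\label{sec:main}

\subsection{The Upper Bound}

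\begin{theorem}[Sharp Bounds on the Sizes of Barcodes]\label{thm:main}
Let $d$ be a dissimilarity on $n$ points.
\begin{enumerate}
\item[(i)] There is a random complete hierarchy $\pi_1,\dots,\pi_n$ such that
\[N_k(d)\leq\mathbb E\,b(\pi_{k+1})\qquad\text{for all }0\leq k<n.\]
\item[(ii)] For all weights $w_0,\dots,w_{n-1}\geq0$,
\[\sum_kw_kN_k(d)\leq\max_{\pi_1,\dots,\pi_n}\sum_kw_k\,b(\pi_{k+1}),\]
where the maximum is over complete hierarchies.
\item[(iii)] $N_k(d)\leq t_k(n)$ for every $k\geq0$.
\end{enumerate}
Each bound in (ii) and (iii) is attained by an $n$-point subset of $\mathbb R^{n-1}$.
\end{theorem}

\begin{proof}
We prove the following by induction on $m$. If $\pi$ is a twin partition for $d$ with $m$ blocks, then there is a random hierarchy $\pi_1,\dots,\pi_m$ with $\pi_m=\pi$ and $N_k(d)\leq\mathbb E\,b(\pi_{k+1})$ for all $k<m$. Part (i) is the case where $\pi$ consists of singletons.

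The inequality for $k=m-1$ is Lemma~\ref{lem:prune}(i), and this settles the case $m=1$. For $m\geq2$, choose distinct blocks $A,B$ with $\hat d(A,B)=\infty$, and put $\theta=|A|/(|A|+|B|)$. By Lemma~\ref{lem:prune}(ii) and Proposition~\ref{prop:symm},
\begin{equation}\label{eq:step}
N_k(d)=N_k(\hat d)\leq\theta N_k(\hat d^A)+(1-\theta)N_k(\hat d^B)\qquad(k\leq m-2).
\end{equation}
Let $\pi'$ be obtained from $\pi$ by merging $A$ and $B$. It is a twin partition for $\hat d^A$ and for $\hat d^B$, so induction provides a random hierarchy ending at $\pi'$ for each of them. Use the first with probability $\theta$ and the second otherwise, and append $\pi$. This completes the induction.

Part (ii) follows from (i), and (iii) follows by taking a single nonzero weight. The bounds are attained by Example~\ref{ex:hierarchy}, since every partition belongs to some complete hierarchy.
\end{proof}

\begin{remark}
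Part (iii) holds for $k\geq1$ in every filtration by flag complexes on at most $n$ vertices. Indeed, inserting all vertices at the start does not change homology in positive degrees, and the order of arrival of the edges then defines a dissimilarity.
\end{remark}

\begin{corollary}
For $n\geq5$, the maximum of $\sum_kN_k(d)$ over metrics on $n$ points lies between $4^{\lfloor n/5\rfloor}$ and $41\cdot4^{n/5}$.
\end{corollary}

\begin{proof}
For the lower bound, use a hierarchy containing a partition into $\lfloor n/5\rfloor$ blocks of size at least $5$.

For the upper bound, put $\gamma=4^{1/5}$ and $q=0.99$. Then $s-1\leq\gamma^sq^{|s-5|}$ for all integers $s\geq1$. This is an equality at $s=5$, and it propagates in both directions because $5/4\leq\gamma q$ and $3/4\leq q/\gamma$. A partition $\pi$ with $m$ blocks therefore has $b(\pi)\leq\gamma^nq^{|n-5m|}$. Summing over $m$ gives $\sum_kt_k(n)\leq2\gamma^n/(1-q^5)<41\gamma^n$.
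\end{proof}

\subsection{The Extremal Spaces}

\begin{theorem}[Characterization of Equality]\label{thm:equality}
Let $k\geq1$ and $n\geq2k+2$. A dissimilarity $d$ on $n$ points satisfies $N_k(d)=t_k(n)$ if and only if it has a balanced repelling partition with $k+1$ blocks.
\end{theorem}

\begin{example}
Zaremsky's example in \cite{LRR} is the path metric of $K_{2,3}$. Its bipartition is repelling, and it has $t_1(5)=2$ intervals.

An extremal filtration need not pass through the Tur\'an graph. On $\{x_1,x_2,x_3,y_1,y_2\}$, insert the edges in the order
\[x_1y_1,\ x_1y_2,\ x_2y_1,\ x_2y_2,\ x_1x_2,\ x_3y_1,\ x_3y_2,\ y_1y_2,\ x_1x_3,\ x_2x_3.\]
The partition by letters is repelling. The first barcode is $\{[4,5),[7,8)\}$, although the first Betti number never exceeds one.
\end{example}

The following lemma gives one direction of the theorem, and is also used in the proof of the other.

\begin{lemma}\label{lem:lower}
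If $\rho$ is a repelling partition for $d$ with $k+1\geq2$ blocks, then $N_k(d)\geq b(\rho)$.
\end{lemma}

\begin{proof}
We may assume $b(\rho)>0$, so that all transversals have finite diameter. Let $Z_i$ be the space of $k$-cycles of $J(\rho)\cap\Rips(d)_{r_i}$. Then $Z_0=0$ and $\dim Z_s=b(\rho)$.

For $i\geq1$, let $\phi_i$ send a $k$-chain of $\Rips(d)_{r_i}$ to its coefficients on the transversals of diameter exactly $r_i$. By \eqref{eq:repel}, these transversals are maximal simplices of $\Rips(d)_{r_i}$, so $\phi_i$ vanishes on boundaries. It also vanishes on chains of $\Rips(d)_{r_{i-1}}$. Hence it induces a map on the $i^{\mathrm{th}}$ cokernel in \eqref{eq:births}. The kernel of $\phi_i$ on $Z_i$ is $Z_{i-1}$, so this cokernel has dimension at least $\dim Z_i-\dim Z_{i-1}$. Summing over $i$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
The condition is sufficient by Lemma~\ref{lem:lower} and Theorem~\ref{thm:main}. Conversely, suppose $N_k(d)=t$, where $t:=t_k(n)>0$. We use induction on the number $m$ of blocks in a twin partition $\pi$ for $d$. By Lemma~\ref{lem:prune}(i), $m\geq k+1$.

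If $m=k+1$, the same lemma gives $b(\pi)=t$, so $\pi$ is balanced. Since $N_k(d)>0$, some transversal has finite diameter. All transversals of a twin partition have the same diameter, so $\pi$ is repelling.

Now let $m\geq k+2$, and choose $A,B$ as in \eqref{eq:step}. By that inequality and Theorem~\ref{thm:main}(iii),
\[N_k(\hat d)=N_k(\hat d^A)=N_k(\hat d^B)=t.\]
We use the notation of Section~\ref{sec:symm}, applied to $\hat d$. By \eqref{eq:two}, $\lambda_A=\lambda_B$. By induction, $\hat d^A$ and $\hat d^B$ have balanced repelling partitions $\rho^A$ and $\rho^B$ with $k+1$ blocks. Put $C=A\cup B$ and $\ell=|C|\geq2$. By Lemma~\ref{lem:repel}(ii), $C$ lies in a single block of each partition. Write these blocks as $C\cup U^A$ and $C\cup U^B$, with $U^A,U^B\subseteq U$.

We first show that $|U^A|=|U^B|$. Replace $C$ in $\rho^A$ by any number $i\geq1$ of copies of $v_A$. The resulting partition is repelling, because each instance of \eqref{eq:repel} involves at most two copies. So Lemma~\ref{lem:lower} gives
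\[g(i,0)\geq\frac{i+|U^A|-1}{\ell+|U^A|-1}\,t.\]
By \eqref{eq:linear}, $g(\ell\pm1,0)=t\pm\lambda_A$. Taking both signs, we find that $\lambda_A=t/(\ell+|U^A|-1)$. The same formula holds for $B$, and the claim follows.

Next we show that $\rho^A=\rho^B$. The two partitions induce repelling partitions of $U$ for the same dissimilarity. These have equally many blocks, since $U^A$ and $U^B$ are both empty or both nonempty. By Lemma~\ref{lem:repel}(iii), they coincide. If $U^A\neq U^B$, then $U^B$ is a block of $\rho^A$ and $U^A$ is a block of $\rho^B$. Balancedness then gives
\[\ell+|U^A|\leq|U^B|+1,\]
which contradicts $\ell\geq2$. Hence $\rho^A=\rho^B=:\rho$.

Finally, we check \eqref{eq:repel} for $\rho$, beginning with $\hat d$. If $\sigma\cup\{x'\}$ misses $B$, then $\hat d=\hat d^A$ on this set, so the inequality holds. The case where it misses $A$ is symmetric. A transversal always misses $A$ or $B$, so it has finite diameter for $\hat d$. In the remaining case, one of $x,x'$ lies in $A$ and the other in $B$, and then $\diam\sigma<\infty=\hat d(x,x')$. Thus $\rho$ is repelling for $\hat d$.

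Every transversal therefore has the same diameter for $d$ as for $\hat d$, and this diameter is less than $D$. Since $d(x,x')$ equals either $\hat d(x,x')$ or $D$, the partition $\rho$ is repelling for $d$.
\end{proof}

\section{Total Persistence of Edgewise Filtrations}\label{sec:tp}
For a graph $G$, let $\beta_1(G)$ be the first Betti number of its flag complex.

\begin{definition}[Edgewise Filtration]
An \emph{edgewise filtration} of $K_n$ is a sequence of spanning subgraphs $G_0\subset G_1\subset\dots\subset G_{\binom n2}$ in which $G_i$ has $i$ edges. Its \emph{total persistence} in degree one is $\sum_i\beta_1(G_i)$. This is the sum of the lengths of the intervals in its first barcode.
\end{definition}

\begin{theorem}\label{thm:tp}
Let $\tau(n)$ be the largest total persistence of an edgewise filtration of $K_n$. Let $\tau_0(n)$ be the largest among those containing $T_{n,2}$. Then
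\begin{enumerate}
\item[(i)] $\limsup\tau_0(n)/n^4\leq(3-2\sqrt2)/4=0.04289\ldots$,
\item[(ii)] $\liminf\tau(n)/n^4\geq839/19208=0.04367\ldots$,
\item[(iii)] $\limsup\tau(n)/n^4\leq\pi/128+1/48=0.04537\ldots$.
\end{enumerate}
In particular, for large $n$ no filtration of largest total persistence contains $T_{n,2}$.
\end{theorem}

\subsection{Filtrations Through a Complete Bipartite Graph}
Suppose that $G$ contains all edges between the two blocks of a partition $\{A,B\}$. Its flag complex is then a join, so
\begin{equation}\label{eq:join}
\beta_1(G)=(c_A-1)(c_B-1),
\end{equation}
where $c_A$ and $c_B$ are the numbers of components of $G[A]$ and $G[B]$.

\begin{proof}[Proof of Theorem~\ref{thm:tp}(i)]
Since $\beta_1(G_i)\leq i$, the graphs up to $T_{n,2}$ contribute at most $n^4/32+O(n^2)$.

Put $s=\lceil n/2\rceil$, and consider a later graph with $p$ edges inside $A$ and $q$ edges inside $B$. We have $p\leq\binom{|A|-c_A+1}{2}$, so $c_A-1\leq s-\sqrt{2p}$, and similarly for $B$. Write $j=p+q$ and $z=\sqrt{2p}+\sqrt{2q}$. By \eqref{eq:join},
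\[\beta_1(G)\leq(s-\sqrt{2p})(s-\sqrt{2q})=s^2-sz+z^2/2-j.\]
The right side is convex in $z$, and $\sqrt{2j}\leq z\leq2\sqrt j$. Evaluating at the two endpoints gives
\[\beta_1(G)\leq(s-\sqrt j)^2+\max(0,\kappa\sqrt j-j),\qquad\kappa:=(2-\sqrt2)s.\]
Each value of $j$ occurs at most once, and $j\leq s^2$. Comparing the sum with an integral shows that the later graphs contribute at most $(s^4+\kappa^4)/6+O(n^2)$. Finally,
\[\frac1{32}+\frac{1+(2-\sqrt2)^4}{96}=\frac{3-2\sqrt2}{4}.\qedhere\]
\end{proof}

As in \cite{BB}, our construction grows cliques inside the two sides of a complete bipartite graph. The gain comes from choosing sides of different sizes.

\begin{proof}[Proof of Theorem~\ref{thm:tp}(ii)]
Put $s=\lfloor n/14\rfloor$, and take disjoint vertex sets with $|A|=8s$ and $|B|=6s$. First insert the $48s^2$ edges between them. These graphs have no triangles, so $\beta_1(G_i)\geq i-n$, and they contribute at least $1152s^4-O(s^3)$.

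Next grow a clique in $A$, one vertex at a time, until it has $7s$ vertices. Passing from $j$ to $j+1$ vertices takes $j$ edges. By \eqref{eq:join}, this stage contributes
\[\sum_{j=1}^{7s-1}j(8s-j-1)(6s-1)=490s^4+O(s^3).\]
Now $c_A=s+1$. Growing a clique on all of $B$ in the same way contributes
\[\sum_{j=1}^{6s-1}js(6s-j-1)=36s^4+O(s^3).\]
Insert the remaining edges in any order. The total is at least $1678s^4-O(s^3)$, and $1678/14^4=839/19208$.
\end{proof}

\subsection{Arbitrary Filtrations}
We use the following result.

\begin{theorem}[F\"uredi and Maleki \cite{FM}]\label{thm:FM}
In a graph with $n$ vertices and $e>n^2/4$ edges, the number of edges lying in no triangle is at most
\[\max\Big\{bc\ \Big|\ a,b,c\in\mathbb Z_{\geq0},\ a+b+c=n,\ \tbinom a2+b(a+c)\geq e\Big\}+O(n),\]
with an absolute implied constant.
\end{theorem}

For $0\leq u\leq1/2$, put
\[y(u)=\sqrt{u^3(1-u)},\qquad\mu(u)=\tfrac32u-u^2-y(u).\]
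Since $\mu'(u)=(\frac32-2u)\big(1-\sqrt{u/(1-u)}\big)$, the function $\mu$ increases strictly from $0$ to $1/4$, as does $y$. Define a continuous function $\psi$ on $[0,1/2]$ by
\[\psi(x)=x\quad(x\leq1/4),\qquad\psi(1/2-\mu(u))=y(u).\]

\begin{lemma}\label{lem:psi}
Uniformly over graphs $G$ with $n$ vertices and $e$ edges, $\beta_1(G)\leq(\psi(e/n^2)+o(1))n^2$.
\end{lemma}

\begin{proof}
We first check that at most $\psi(e/n^2)n^2+O(n)$ edges lie in no triangle. This is trivial if $e\leq n^2/4$. Otherwise, take $a,b,c$ as in Theorem~\ref{thm:FM} with $bc>0$, and put $u=c/n$, $v=b/n$, and $z=uv$. The constraint implies
\[\tfrac12-e/n^2\geq\tfrac12(u^2+v^2)+u(1-u-v).\]
If $u>v$, exchanging $u$ and $v$ does not increase the right side, so we may assume $u\leq1/2$. For fixed $z$, the right side equals $u-u^2/2-z+z^2/(2u^2)$, whose derivative in $u$ has the sign of $y(u)^2-z^2$. Its minimum on $(0,1/2]$ is therefore $\mu(u_0)$, where $y(u_0)=z$. Hence $z\leq\psi(e/n^2)$, as required.

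Now call an edge \emph{light} if its endpoints have fewer than $n^{2/3}$ common neighbors, and let $\ell$ be the number of light edges. A random choice gives a set $S$ of $O(n^{1/3}\log n)$ vertices containing a common neighbor of the endpoints of every other edge. Modulo boundaries, each such edge is a sum of two edges meeting $S$. Thus $\beta_1(G)\leq\ell+n|S|$.

To bound $\ell$, keep each vertex independently with probability $q=n^{-3/4}$. By Chebyshev's inequality, with probability $1-o(1)$ the induced subgraph has $(1+o(1))qn$ vertices, has $q^2e+o(q^2n^2)$ edges, and contains $q^2\ell+o(q^2n^2)$ of the light edges. Given that a light edge survives, it lies in a surviving triangle with probability at most $qn^{2/3}=o(1)$. By Markov's inequality, with probability $1-o(1)$ only $o(q^2n^2)$ light edges do so. Applying the first paragraph to such a subgraph, and using the uniform continuity of $\psi$, gives $\ell\leq(\psi(e/n^2)+o(1))n^2$.
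\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tp}(iii)]
By Lemma~\ref{lem:psi}, $\limsup\tau(n)/n^4$ is at most
\[\int_0^{1/2}\psi(x)\,dx=\frac1{32}+\int_0^{1/2}y(u)\mu'(u)\,du=\int_0^{1/2}y(u)\big(\tfrac32-2u\big)\,du.\]
The substitution $u=(1-\cos\theta)/2$ turns this into
\[\frac18\int_0^{\pi/2}(1-\cos\theta)\big(\tfrac12+\cos\theta\big)\sin^2\theta\,d\theta=\frac{\pi}{128}+\frac1{48}.\qedhere\]
\end{proof}

\section{Discussion}\label{sec:discussion}
We have shown that in any one degree, an entire Vietoris--Rips filtration on $n$ points produces no more intervals than the best single flag complex has independent homology classes. Three related questions remain open.

\topic{The Constant for Total Persistence} Theorem~\ref{thm:tp} refutes the proposed maximizer, but does not identify the true one, and we have not optimized the construction in (ii). Symmetrization changes the number of edges present at each scale, so it does not apply directly to this problem. Does some optimal filtration pass through a spanning complete bipartite graph?

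\topic{Spaces of Bounded Dimension} Our extremal examples lie in $\mathbb R^{n-1}$. In a fixed Euclidean space, Betti numbers are much smaller \cite{Goff}, and duplicating a point need not preserve embeddability. Our method gives no improved bound in that setting.

\topic{More Than One Parameter} Lemma~\ref{lem:subadd} fails over $K[x,y]$, since a submodule of a cyclic module can need arbitrarily many generators. A different argument would be needed to bound the number of generators of the homology of a bifiltration by flag complexes.

\appendix
\section{Graded Betti Numbers of Edge Ideals}
For a graph $H$ on $V$, let $I(H)$ be the ideal of $S=K[x_v:v\in V]$ generated by the products $x_ux_v$ over the edges of $H$. Let $\beta_{p,q}(H)$ be the graded Betti numbers of $S/I(H)$. Adamaszek \cite{Adamaszek} bounded their sum by $(1+4^{1/5})^n\approx2.320^n$, and observed that disjoint copies of $K_9$ give about $2.299^n$. Inequality \eqref{eq:convex} closes this gap.

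\begin{theorem}
Among graphs on $n$ vertices, every nonnegative linear combination of the $\beta_{p,q}$ is maximized by a disjoint union of complete graphs. In particular,
\[\sum_{p,q}\beta_{p,q}(H)\leq1794^{n/9},\]
with equality for disjoint copies of $K_9$.
\end{theorem}

\begin{proof}
Let $G$ be the complement of $H$, and write $X(G[W])$ for the flag complex of an induced subgraph. Hochster's formula \cite[Corollary 5.12]{MS} states that
\[\beta_{p,q}(H)=\sum_{|W|=q}\dim\tilde H_{q-p-1}(X(G[W])).\]
Let $F(G)$ denote the given linear combination. Regard $G$ as the dissimilarity equal to $1$ on edges and $\infty$ elsewhere. The proof of \eqref{eq:convex} applies at the single scale $1$, with dimension in place of $\nu$. The inequality is also trivially true when exactly one of $i,j$ is zero.

Let $A,B$ be nonadjacent blocks of a twin partition. Apply \eqref{eq:convex} to each $W$ meeting $A\cup B$, with $i=|W\cap A|$ and $j=|W\cap B|$. For fixed $W\setminus(A\cup B)$ and fixed $i+j$, the average of $i/(i+j)$ is $|A|/(|A|+|B|)$. The sets missing $A\cup B$ induce the same graph in $G$, $G^A$, and $G^B$. Summing gives
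\[F(G)\leq\frac{|A|\,F(G^A)+|B|\,F(G^B)}{|A|+|B|}.\]
Starting from singletons, we can therefore merge nonadjacent blocks without decreasing $F$, until $G$ is complete multipartite. This proves the first assertion.

The sum of the Betti numbers is multiplicative over the components of $H$. For $K_s$, Hochster's formula gives the value $c_s=(s-2)2^{s-1}+2$. The first nine values are $1,2,6,18,50,130,322,770,1794$. Put $\gamma=1794^{1/9}$, so that $16/7<\gamma<2.3$. The ratio $c_{s+1}/c_s$ exceeds $2.3$ for $2\leq s\leq8$, and is at most $2(s-1)/(s-2)\leq16/7$ for $s\geq9$. Hence $c_s\leq\gamma^s$ for all $s\geq1$, with equality at $s=9$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Splittings}
M.~Adamaszek, \emph{Splittings of independence complexes and the powers of cycles}, J. Combin. Theory Ser. A, 119 (2012), pp.~1031--1047.

\bibitem{Adamaszek}
M.~Adamaszek, \emph{Extremal problems related to Betti numbers of flag complexes}, Discrete Appl. Math., 173 (2014), pp.~8--15.

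\bibitem{BB}
L.~Beers and M.~B. Botnan, \emph{Extremal Betti numbers and persistence in flag complexes}, in 41st International Symposium on Computational Geometry, 2025; arXiv:2502.21294.

\bibitem{EKK}
H.~Edelsbrunner, M.~Kahle, and S.~Kanazawa, \emph{Maximum persistent Betti numbers of \v Cech complexes}, arXiv:2409.05241.

\bibitem{EP}
H.~Edelsbrunner and J.~Pach, \emph{Maximum Betti numbers of \v Cech complexes}, arXiv:2310.14801.

\bibitem{FM}
Z.~F\"uredi and Z.~Maleki, \emph{The minimum number of triangular edges and a symmetrization method for multiple graphs}, Combin. Probab. Comput., 26 (2017), pp.~525--535.

\bibitem{Goff}
M.~Goff, \emph{Extremal Betti numbers of Vietoris--Rips complexes}, Discrete Comput. Geom., 46 (2011), pp.~132--155.

\bibitem{Kozlov}
D.~N. Kozlov, \emph{Convex hulls of $f$- and $\beta$-vectors}, Discrete Comput. Geom., 18 (1997), pp.~421--431.

\bibitem{LRR}
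M.~Lesnick, R.~Rabad\'an, and D.~I.~S. Rosenbloom, \emph{Quantifying genetic innovation: Mathematical foundations for the topological study of reticulate evolution}, SIAM J. Appl. Algebra Geom., 4 (2020), pp.~141--184; arXiv:1804.01398.

\bibitem{MS}
E.~Miller and B.~Sturmfels, \emph{Combinatorial Commutative Algebra}, Springer, 2005.

\bibitem{ZC}
A.~Zomorodian and G.~Carlsson, \emph{Computing persistent homology}, Discrete Comput. Geom., 33 (2005), pp.~249--274.

\bibitem{Zykov}
A.~A. Zykov, \emph{On some properties of linear complexes}, Mat. Sbornik N.S., 24(66) (1949), pp.~163--188.

\end{thebibliography}

\end{document}
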